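\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Sharp boundary regularity for a priori estimates]{The sharp boundary regularity for a priori estimates of Lane-Emden equations of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how regular a bounded domain $\Omega\subset\R^n$ must be for the positive solutions of the subcritical equation
\[
(-\Delta)^m u=u^p\quad\text{in }\Omega
\]
with Navier boundary conditions to be uniformly bounded. For $n\geq3$ the threshold is the H\"older exponent $\frac12$, for every order $m\geq1$ and every subcritical $p$. The estimate holds whenever $\partial\Omega$ is locally a graph with modulus of continuity $o(\sqrt r)$ (Theorem \ref{T1}), and it fails in a domain of class $C^{0,1/2}$ (Theorem \ref{T2}). For $n=2$, continuity of the boundary suffices. We also treat Lane-Emden systems and non-variational perturbations (Theorems \ref{T3} and \ref{T4}).
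\end{abstract}
\maketitle

{\small\noindent{\bf Keywords:} Lane-Emden equations, critical order, a priori estimates, H\"older domains, Rellich identity, blowing-up analysis, existence of solutions.}

\section{Introduction}

This paper is concerned with a priori estimates for the Navier problem
\begin{equation}\label{P}
\begin{cases}
(-\Delta)^m u=u^p+t,\quad u\geq0&\text{in }\Omega,\\
u=\Delta u=\cdots=\Delta^{m-1}u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^n$ is a bounded domain, $n\geq2$, $m\geq1$, $t\geq0$ and $1<p<p_S$. Here $p_S=\frac{n+2m}{n-2m}$ in the sub-critical order case $2m<n$, and $p_S=+\infty$ in the critical and super-critical order cases $2m\geq n$. A solution is a function with $(-\Delta)^iu\in H^1_0(\Omega)\cap L^\infty(\Omega)$ for $0\leq i\leq m-1$ which satisfies the equation weakly. This includes the classical solutions for which all these functions are continuous on $\overline\Omega$ and vanish on $\partial\Omega$.

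In the interior, uniform bounds follow from the Liouville theorem in $\R^n$, which is due to Gidas and Spruck \cite{GS1} for $m=1$, to Lin \cite{Lin} and Wei and Xu \cite{WX} for $2<2m<n$, and to Chen, Dai and Qin \cite{CDQ} in critical and super-critical order. The difficulty lies at the boundary. We recall what is known.
\medskip

{\em (i) Smooth domains}
\smallskip

{\em (a) Second order.} After the work of Brezis and Turner \cite{BT} for small $p$, the whole subcritical range was reached by Gidas and Spruck \cite{GS2} and by de Figueiredo, Lions and Nussbaum \cite{DLN}. The former blow up a $C^1$ boundary to a hyperplane. The latter combine moving planes with the Pohozaev identity.
\smallskip

{\em (b) Higher order.} We refer to Sirakov \cite{Si} for Navier conditions and to Reichel and Weth \cite{RW} for Dirichlet conditions. In critical order, Chen, Dai and Qin \cite{CDQ} bounded the solutions of \eqref{P} when $\partial\Omega\in C^{n-2}$ and either $\Omega$ is strictly convex or $p\leq\frac{n+2}{n-2}$. Dai and Qin \cite{DQ1} removed this alternative by means of a half space Liouville theorem.
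\medskip

{\em (ii) Non-smooth domains}
\smallskip

McKenna and Reichel \cite{MR} obtained second order estimates in Lipschitz domains, for $p$ below an exponent of Brezis-Turner type which depends on the domain. Dai and Qin \cite{DQ2} carried out the blowing-up analysis, also in higher order, on domains which blow up to cones and admit boundary H\"older estimates. For continuous epigraphs bounded from below, see the monotonicity theorems of Beuvin, Farina and Sciunzi \cite{BFS}.
\smallskip

{\em These works leave open how much regularity of the boundary the a priori estimate really needs.}
\smallskip

We answer this question. We say that $\Omega$ is of class $C^0$ if near each boundary point, after a rigid motion, it has the form $\{x_n>\phi(x')\}$ with $|\phi(x')-\phi(y')|\leq\varpi(|x'-y'|)$, where $\varpi$ is nondecreasing and $\varpi(0)=\varpi(0+)=0$. It is of class $C^{0,\sigma}$ if one can take $\varpi(r)=Cr^\sigma$, and of class $c^{0,1/2}$ if one can take $\varpi(r)=o(\sqrt r)$ as $r\to0$. Every $C^{0,\sigma}$ domain with $\sigma>\frac12$ is of class $c^{0,1/2}$.

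\begin{thm}\label{T1}
Let $m\geq1$ and $1<p<p_S$. Suppose that
\[
\text{i) } \Omega \text{ is of class } c^{0,1/2},\qquad\text{or}\qquad\text{ii) } n=2 \text{ and } \Omega \text{ is of class } C^0.
\]
Then every solution of \eqref{P} satisfies
\[
\|(-\Delta)^iu\|_{L^\infty(\Omega)}\leq C(n,m,p,t,\Omega),\qquad 0\leq i\leq m-1.
\]
\end{thm}

The class $c^{0,1/2}$ cannot be replaced by $C^{0,1/2}$. In the next statement we write $x=(y,z)\in\R^{n-1}\times\R$.

\begin{thm}\label{T2}
Let $n\geq2$, $m\geq1$, $p>1$ and $\gamma\geq0$, with $\gamma>0$ if $n=2$. There is a bounded domain $\Omega\subset\{1<|y|<3\}$ of class $C^{0,1/2}$ in which the Navier problem for
\begin{equation}\label{Pg}
(-\Delta)^mu=|y|^{-\gamma}u^p
\end{equation}
has positive classical solutions $u_j$ with $\|u_j\|_{L^\infty(\Omega)}\to+\infty$.
\end{thm}

\begin{rem}
For $n\geq3$ one may take $\gamma=0$. Thus the exponent $\frac12$ is sharp for every order and every subcritical $p$, including the classical case $-\Delta u=u^p$ and the critical order case $2m=n$. For $n=2$, Theorems \ref{T2} and \ref{T3} show that the threshold $\frac12$ reappears when variable coefficients are allowed. The boundary in Theorem \ref{T2} is $C^{1,1}$ outside a set of codimension two in $\R^n$.
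\end{rem}

Theorem \ref{T1} is a special case of a result for the Lane-Emden system
\begin{equation}\label{S}
(-\Delta)^mu=a(x)v^p+h_1,\qquad(-\Delta)^mv=b(x)u^q+h_2,\qquad u,v\geq0\quad\text{in }\Omega,
\end{equation}
with Navier conditions on $u$ and $v$. Here $a,b$ are Lipschitz and positive on $\overline\Omega$, and
\begin{equation}\label{sub}
p,q>0,\qquad pq>1,\qquad\frac1{p+1}+\frac1{q+1}>\frac{n-2m}{n}.
\end{equation}
For $0\leq i\leq m-1$ put $u_i=(-\Delta)^iu$, $u_{m+i}=(-\Delta)^iv$ and
\[
\beta_i=\frac{2m(p+1)}{pq-1}+2i,\qquad\beta_{m+i}=\frac{2m(q+1)}{pq-1}+2i.
\]
Indices are read modulo $2m$. Set $p_{m-1}=p$, $p_{2m-1}=q$ and $p_i=1$ otherwise, so that $\beta_i+2=p_i\beta_{i+1}$. The terms $h_1,h_2$ are measurable and may depend on the solution in any way, subject to
\begin{equation}\label{h}
0\leq h_1\leq K(1+M)^{\beta_0+2m-1},\quad0\leq h_2\leq K(1+M)^{\beta_m+2m-1},\quad M:=\max_i|u_i|^{1/\beta_i}.
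\end{equation}
By the maximum principle all $u_i$ are nonnegative. We need the following Liouville property.
\begin{itemize}
\item[(L)] The system $-\Delta u_i=u_{i+1}^{p_i}$, $0\leq i\leq2m-1$, has no bounded, nonnegative, nontrivial solution in $\R^n$.
\end{itemize}
In the \emph{scalar case} $p=q$, $a=b$, $h_1=h_2$, $u=v$, we require (L) only for solutions with $u_{i+m}=u_i$.

\begin{thm}\label{T3}
Assume \eqref{sub}, \eqref{h} and {\rm(L)}. Suppose that
\begin{itemize}
\item[i)] $\Omega$ is of class $c^{0,1/2}$, or
\item[ii)] $n=2$, $\Omega$ is of class $C^0$, $p,q>1$, $a=b=1$, and $h_1,h_2\in[0,K]$ are constants.
\end{itemize}
Then every solution of \eqref{S} satisfies $\sup_\Omega M\leq C(n,m,p,q,a,b,K,\Omega)$.
\end{thm}

\begin{rem}\label{RL}
Property (L) always holds if $2m\geq n$. For $n=2$, bounded superharmonic functions are constant. For $n\geq3$, a nontrivial solution is positive, and $\mu_i(\rho)=\inf_{B_\rho}u_i$ satisfies $\mu_i\geq c\rho^2\mu_{i+1}^{p_i}$, and also $\mu_{m-1}\geq c\rho^{2-n}$ for $\rho\geq1$. This gives $c\rho^{2m-n}\leq\mu_0\leq C\rho^{-\beta_0}$, which is impossible for large $\rho$.

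In the scalar case with $2m<n$, (L) follows from \cite{GS1,Lin,WX}. Hence Theorem \ref{T3} implies Theorem \ref{T1}. For systems with $2m<n$, (L) follows from the Lane-Emden conjecture. For $m=1$ and $n\leq4$ see \cite{PQS,So}. Proofs in all dimensions are given in the recent preprints \cite{OAI} (for $m=1$) and \cite{Le} (for $m\geq2$, $p,q\geq1$). None of our arguments depends on these preprints.
\end{rem}

The estimates yield solutions of problems without variational structure.

\begin{thm}\label{T4}
Let $\Omega$ be of class $c^{0,1/2}$, let $1<p<p_S$, and let $a$ be Lipschitz and positive on $\overline\Omega$. Put $\beta_i=\frac{2m}{p-1}+2i$. Let $h$ be continuous on $\overline\Omega\times[0,\infty)^m$, with
\[
0\leq h(x,\xi)\leq K\big(1+\max_{0\leq i\leq m-1}\xi_i^{1/\beta_i}\big)^{\beta_0+2m-1}
\]
and $h(x,\xi)=o(|\xi|)$ uniformly as $\xi\to0$. Then the Navier problem for
\[
(-\Delta)^mu=a(x)u^p+h\big(x,u,-\Delta u,\dots,(-\Delta)^{m-1}u\big)
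\]
has a positive solution.
\end{thm}

Let us explain the exponent $\frac12$. Blowing up a H\"older domain can produce a slab, and slabs carry positive solutions. So a boundary Liouville theorem is not available, and we use a balance of forces instead. The boundary term of the Rellich identity measures the force with which $\partial\Omega$ pushes the solution inwards, and the identity bounds this force by the energy. We show that a $C^{0,\sigma}$ boundary pushes every peak of width $\ell$ with a force of at least $c\,\ell^{1/\sigma-2}$ times the energy of the peak. For $\sigma>\frac12$, narrow peaks therefore cannot be in equilibrium. For $\sigma=\frac12$, the push can be balanced by the curvature of a sphere on which the solution concentrates.

Several tools come from earlier work. The Rellich identity for systems is due to Mitidieri \cite{Mi}, and its use with transversal vector fields is classical in the linear theory on Lipschitz domains \cite{JK}. Peaks are selected by the doubling argument of Pol\'a\v cik, Quittner and Souplet \cite{PQS}. Limits of Dirichlet resolvents on varying domains are studied in \cite{DM}. Our counterexample is in the spirit of the concentration on spheres in \cite{AMN} and of the penalization method in \cite{dPF}.

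Section 2 contains the proof of Theorem \ref{T3}, and hence of Theorem \ref{T1}. We construct the counterexample in Section 3 and prove Theorem \ref{T4} in Section 4.

\section{Proof of Theorems \ref{T1} and \ref{T3}}

Write $F_i=-\Delta u_i$ in $\Omega$ and $i^*=2m-1-i$. The functions $u_i$, $F_i$ and $M$ are extended by zero outside $\Omega$. The energy scales with the exponent
\[
\kappa:=\frac{2m(p+1)(q+1)}{pq-1}=\beta_i+\beta_{i^*}+2=(q+1)\beta_0=(p+1)\beta_m .
\]
We also have $\kappa=\beta_j+\beta_{2m-j}$ for $1\leq j\leq m-1$. The last condition in \eqref{sub} says exactly that $\kappa>n$.

\subsection{A Rellich inequality in arbitrary open sets}

For a bounded open set $D$, let $\mathcal D(D)=\{w\in H^1_0(D):\Delta w\in L^2(D)\}$. For $w\in\mathcal D(D)$, let $Aw$ be $-\Delta w$ in $D$ and $0$ elsewhere. If $w\geq0$, then
\begin{equation}\label{kato}
\int\nabla w\cdot\nabla\psi\leq\int\psi Aw\qquad\text{for all }0\leq\psi\in H^1(\R^n).
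\end{equation}
To see this, test the equation with $\min\{\psi,w/\epsilon\}$, let $\epsilon\to0$, and note that $Aw=0$ a.e.\ on $\{w=0\}$. In particular, the Caccioppoli and sub-mean value inequalities hold for $w$ on all balls of $\R^n$.

For $X\in C_c^\infty(\R^n;\R^n)$ set $\mathsf E_X=(\dv X)I-DX-DX^T$ and
\[
\mathcal B_X(w,z)=\int\big[Aw\,X\cdot\nabla z+Az\,X\cdot\nabla w+\mathsf E_X\nabla w\cdot\nabla z\big],\qquad w,z\in\mathcal D(D).
\]
If $D$ is smooth, this equals $-\int_{\partial D}\partial_\nu w\,\partial_\nu z\,X\cdot\nu$, with $\nu$ the outer normal. We call $X$ \emph{inward} if $(\mathrm{id}+sX)(D)\subset D$ for all small $s>0$.

\begin{lem}\label{L1}
If $X$ is inward and $w,z\in\mathcal D(D)$ are nonnegative, then $\mathcal B_X(w,z)\geq0$. Consequently $\mathcal B_X$ is nondecreasing in each argument on nonnegative functions.
\end{lem}

\begin{proof}
Let $\Phi=\mathrm{id}+sX$ and $\mathsf A_s=(\det D\Phi)D\Phi^{-1}D\Phi^{-T}=I+s\mathsf E_X+O(s^2)$. Since $w\circ\Phi^{-1}\in H^1_0(D)$,
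\[
\int(w\circ\Phi^{-1})Az=\int\nabla z\cdot\nabla(w\circ\Phi^{-1})=\int\mathsf A_s\nabla w\cdot\nabla(z\circ\Phi).
\]
Together with \eqref{kato} for $\psi=z\circ\Phi$, this gives
\[
\int(\mathsf A_s-I)\nabla w\cdot\nabla(z\circ\Phi)\geq\int(w\circ\Phi^{-1})Az-\int(z\circ\Phi)Aw .
\]
Both sides vanish at $s=0$. Divide by $s$ and let $s\to0+$.
\end{proof}

For a solution of \eqref{S}, the chain rule gives
\begin{equation}\label{rel}
\begin{split}
\sum_{i=0}^{m-1}\mathcal B_X(u_i,u_{i^*})=\int\Big[&\sum_{i=0}^{m-1}\mathsf E_X\nabla u_i\cdot\nabla u_{i^*}-\dv X\sum_{j=1}^{m-1}u_ju_{2m-j}\\
&-\dv(aX)\frac{v^{p+1}}{p+1}-\dv(bX)\frac{u^{q+1}}{q+1}+X\cdot(h_1\nabla v+h_2\nabla u)\Big].
\end{split}
\end{equation}

\subsection{Peaks and the global estimate}

To each $x^0\in\overline\Omega$ we attach a radius $\delta$ and a unit vector $e$. If $x^0\in\Omega$, we require $B_{8\delta}(x^0)\subset\Omega$ and take any $e$. If $x^0\in\partial\Omega$, we take coordinates centered at $x^0$, with $e=e_n$, in which
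\begin{equation}\label{chart}
\Omega=\{x_n>\phi(x')\}\ \text{ inside }\ \{|x'|<d,\ |x_n|<4H\},\qquad|\phi|<H,
\end{equation}
and we require $8\delta<\min\{d,H\}$. In both cases
\begin{equation}\label{geo}
x+se+\xi\in\Omega\qquad\text{if }\ x\in\Omega\cap B_{4\delta}(x^0),\quad0\leq s\leq\delta,\quad|\xi|+\varpi(|\xi|)\leq s.
\end{equation}
Choose $0\leq\eta\in C_c^\infty(B_{3\delta}(x^0))$ with $\eta=1$ on $B_{2\delta}(x^0)$. The field $X=\eta e$ is inward. We fix finitely many of the balls $B_\delta(x^0)$ which cover $\overline\Omega$ and call them \emph{charts}. We may use the same $\varpi$ for all of them.

Let $R\geq2$. A point $x\in\Omega$ is an \emph{$R$-peak of width $\ell$} if $M(x)=1/\ell$ and $M\leq2/\ell$ on $B_{R\ell}(x)$. To such a peak we associate the nonnegative solutions $W,Z\in H^1_0(\Omega)$ of
\[
(-\Delta+\ell^{-2})W=F_0\one_{B_{R\ell/2}(x)},\qquad(-\Delta+\ell^{-2})Z=F_{2m-1}\one_{B_{R\ell/2}(x)}.
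\]

\begin{prop}\label{key}
Under the assumptions of Theorem \ref{T3}, there is $R\geq2$ with the following property. For every $\Lambda\geq1$ there is $\ell_0\in(0,1)$ such that every $R$-peak of width $\ell\leq\ell_0$, of any solution, satisfies
\[
\mathcal B_X(W,Z)\geq\Lambda\ell^{n-\kappa},
\]
where $X$ is the field of any chart containing the peak.
\end{prop}

We prove this in the next subsection. First we deduce the theorem.

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $R$ as in Proposition \ref{key}. The number $\Lambda$, and with it $\ell_0$, will be chosen at the end. The constants $C$ below depend neither on these two numbers nor on the solution.

\textbf{\emph{Step 1.}} Choose a maximal family of $R$-peaks $x_j$ of widths $\ell_j\leq\ell_0$ such that the balls $B_{R\ell_j/2}(x_j)$ are disjoint. The family is finite, because $M$ is bounded. Put
\[
r(x)=\min\Big\{\ell_0,\ \min_j\big(\ell_j+|x-x_j|\big)\Big\},\qquad\mathcal E=\sum_j\ell_j^{n-\kappa}.
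\]
We claim that
\begin{equation}\label{Mr}
M\leq5R/r\qquad\text{in }\R^n.
\end{equation}
This is clear where $M<1/\ell_0$, so let $M(x)\geq1/\ell_0$. If $x$ is not an $R$-peak, there is a point within distance $R/M(x)$ at which $M>2M(x)$. Repeating this finitely many times, we reach an $R$-peak $\bar x$ with $M(\bar x)\geq M(x)$ and $|\bar x-x|\leq2R/M(x)$.

By maximality, the ball of radius $R/(2M(\bar x))$ about $\bar x$ meets some $B_{R\ell_j/2}(x_j)$. If $M(\bar x)>1/\ell_j$, then $\bar x\in B_{R\ell_j}(x_j)$, so $M(\bar x)\leq2/\ell_j$. Thus $\ell_j\leq2/M(x)$ in any case. It follows that $\ell_j+|x-x_j|\leq(4R+2)/M(x)$, which proves \eqref{Mr}.

\textbf{\emph{Step 2.}} The function $r$ is $1$-Lipschitz and $r<1$. By \eqref{Mr} and \eqref{h}, on $B_{r(x)/2}(x)$ we have $u_i\leq Cr(x)^{-\beta_i}$ and $F_i\leq Cr(x)^{-\beta_i-2}$. The Caccioppoli inequality gives
\[
\int_{B_{r(x)/4}(x)}|\nabla u_i|^2\leq Cr(x)^{n-2-2\beta_i}.
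\]
Let $X$ be the field of a chart. The absolute value of the integrand in \eqref{rel} then has integral at most $Cr(x)^{n-\kappa}$ over $B_{r(x)/4}(x)$. For the terms with $h_1,h_2$ we use $\kappa=\beta_0+\beta_m+2m$. Cover $\Omega$ by such balls so that the balls $B_{r(x)/20}(x)$ are disjoint. Using Lemma \ref{L1} and $\kappa>n$, we get
\begin{equation}\label{up}
\mathcal B_X(u_0,u_{2m-1})\leq\sum_{i=0}^{m-1}\mathcal B_X(u_i,u_{i^*})\leq C\int_{\Omega+B_1}r^{-\kappa}\leq C\big(\ell_0^{-\kappa}+\mathcal E\big).
\end{equation}

\textbf{\emph{Step 3.}} Let $W_j,Z_j$ be associated with $x_j$. Since the balls $B_{R\ell_j/2}(x_j)$ are disjoint, the maximum principle gives $\sum_jW_j\leq u_0$ and $\sum_jZ_j\leq u_{2m-1}$. By Lemma \ref{L1},
\[
\sum_j\mathcal B_X(W_j,Z_j)\leq\mathcal B_X(u_0,u_{2m-1}),
\]
and every term on the left is nonnegative. Summing over the charts and using Proposition \ref{key} and \eqref{up}, we obtain $\Lambda\mathcal E\leq C_1(\ell_0^{-\kappa}+\mathcal E)$. We may assume $C_1\geq1$, and we choose $\Lambda=2C_1$. Then $\mathcal E\leq\ell_0^{-\kappa}$. As $\kappa>n$, this bounds all $\ell_j$ from below, and \eqref{Mr} bounds $M$.
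\end{proof}

\subsection{Blowing-up analysis: proof of Proposition \ref{key}}

Suppose that the proposition is false. Then for each integer $k\geq2$ there are $\Lambda_k\geq1$ and $k$-peaks of arbitrarily small width $\ell$ with $\mathcal B_X(W,Z)<\Lambda_k\ell^{n-\kappa}$. Choose such a peak $x_k$ whose width $\ell_k$ is so small that
\[
\tau_k:=k\Lambda_k\ell_k\leq1/k.
\]
Under assumption i) we can also arrange that
\begin{equation}\label{choice}
\tau_k\ell_k+\varpi(\tau_k\ell_k)\leq\ell_k/k,
\end{equation}
because $\varpi(k\Lambda_k\ell^2)=o(\ell)$ for fixed $k$. This is the only use of the class $c^{0,1/2}$.

We pass to subsequences without comment. In particular, the chart is fixed and $x_k$ converges. Put $D_k=(\Omega-x_k)/\ell_k$ and $X_k(y)=X(x_k+\ell_ky)$. Let $u_i^k$ and $F_i^k$ be the $k$-th solution and its right hand sides, evaluated at $x_k+\ell_ky$ and multiplied by $\ell_k^{\beta_i}$ and $\ell_k^{\beta_i+2}$ respectively. Then
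\[
X_k=e\ \text{ on }B_{\delta/\ell_k},\qquad|DX_k|\leq C\ell_k,\qquad u_i^k\leq2^{\beta_i}\ \text{ on }B_k,\qquad\max_iu_i^k(0)=1.
\]
Let $T_k:L^2(\R^n)\to H^1_0(D_k)$ be the Dirichlet resolvent $(1-\Delta)^{-1}$ of $D_k$. By scaling,
\begin{equation}\label{small}
\mathcal B_{X_k}\big(T_k(F_0^k\one_{B_{k/2}}),\,T_k(F_{2m-1}^k\one_{B_{k/2}})\big)\leq\Lambda_k\ell_k=o(\tau_k),\qquad\ell_k=o(\tau_k).
\end{equation}

\textbf{\emph{Step 1.}} \emph{The limit.} By the Caccioppoli inequality, $u_i^k$ converges weakly in $H^1_{loc}(\R^n)$, strongly in $L^2_{loc}$ and a.e. From now on $u_i$ denotes the limit. It is bounded, and $\nabla u_i$ is bounded in $L^2$ on unit balls. By \eqref{h}, $F_i^k\to F_i:=c_iu_{i+1}^{p_i}$ in $L^2_{loc}$, with constants $c_i>0$. The sub-mean value inequality gives
\[
u_i^k(0)\leq\frac1{|B_\rho|}\int_{B_\rho}u_i^k+C\rho^2\qquad(0<\rho<1),
\]
so the limit is nontrivial. Since $pq\neq1$, the constants $c_i$ can be removed by multiplying the $u_i$ by constants. Hence, by (L), the equations $-\Delta u_i=F_i$ cannot all hold in $\R^n$.

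Let $\Gamma$ be the fundamental solution of $1-\Delta$, so that $\int\Gamma=1$. We have $0\leq T_k\varphi\leq\Gamma*\varphi$ for $\varphi\geq0$, and $\|T_k\varphi\|_{H^1}\leq\|\varphi\|_{L^2}$. So we may assume that $T_k\varphi\to T\varphi$ weakly in $H^1$ and strongly in $L^2$, for every $\varphi\in L^2(\R^n)$. The operator $T$ is symmetric and positive semidefinite, and $0\leq T\varphi\leq\Gamma*\varphi$ for $\varphi\geq0$. It extends to bounded functions by monotone convergence.

For $\zeta\in C_c^\infty(\R^n)$ we have
\[
\zeta u_i^k=T_k\big(\zeta(F_i^k+u_i^k)-2\nabla\zeta\cdot\nabla u_i^k-u_i^k\Delta\zeta\big).
\]
Test this against a fixed function in $C_c^\infty$, let $k\to\infty$, and then let $\zeta\uparrow1$. The exponential decay of $\Gamma$ gives
\begin{equation}\label{lim}
u_i=T(F_i+u_i).
\end{equation}

Let $P_i=\{u_i>0\}$. By \eqref{lim}, $Tu_i\leq u_i$ and $TF_i\leq u_i$. By monotone approximation, $T\varphi=0$ a.e.\ outside $P_i$ whenever $\varphi$ vanishes outside $P_i$, or outside $P_{i+1}$. If $E\subset P_{i+1}\setminus P_i$ is bounded and measurable, it follows that $\int\one_ET\one_E=0$, and so $T\one_E=0$. Then
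\[
\int_Eu_{i+1}=\int(F_{i+1}+u_{i+1})T\one_E=0,
\]
and $E$ is a null set. Therefore all $P_i$ agree, up to null sets, with one set $P$. The operator
\[
S:=T\one_P=\one_PT\one_P
\]
is symmetric, and $S\neq0$ by \eqref{lim}.

\textbf{\emph{Step 2.}} \emph{Admissible sources.} Take $e=e_n$, and use representatives which are absolutely continuous on almost all vertical lines. On a cylinder $Q=Q'\times[-N,N]$,
\[
\int_{Q'}\sup_{|y_n|\leq N}|u_i^k-u_i|^2\,dy'\leq C\|u_i^k-u_i\|_{L^2(Q)}\|u_i^k-u_i\|_{H^1(Q)}\to0.
\]
So we may assume that $u_i^k\to u_i$ locally uniformly on almost every vertical line. The sets
\[
E_N=\big\{y\in B_N:\ u_i^k(y+se)\geq1/N\ \text{ for all }i,\ \text{all }k\geq N,\ \text{all }s\in[0,1/N]\big\}
\]
then increase to $P$, up to a null set. Call $\varphi$ \emph{admissible} if it is bounded, nonnegative, and vanishes outside some $E_N$. Admissible functions form a convex cone whose span is dense in $L^2(P)$.

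\textbf{\emph{Step 3.}} \emph{The force on an admissible source.} Fix an admissible $\varphi$. Put $s_0=1/N$ and $\varphi_s=\varphi(\cdot-se)$. For large $k$ and all $s\in[0,s_0]$ we have $\varphi_s\leq CF_i^k\one_{B_{k/2}}$ for every $i$. By Lemma \ref{L1} and \eqref{small}, the function $w=T_k\varphi_s$ satisfies $0\leq\mathcal B_{X_k}(w,w)\leq o(\tau_k)$. On the other hand, $Aw=\varphi_s-w$, so
\[
\mathcal B_{X_k}(w,w)=2\int\varphi_s\partial_ew+\int\big[\mathsf E_{X_k}\nabla w\cdot\nabla w+w^2\dv X_k\big]=2\int\varphi_s\partial_ew+O(\ell_k).
\]
Let $Q_k(\varphi)=\int\varphi T_k\varphi$. We conclude that
\begin{equation}\label{force}
\frac{d}{ds}Q_k(\varphi_s)=2\int\varphi_s\,\partial_eT_k\varphi_s=o(\tau_k)\qquad\text{uniformly for }s\in[0,s_0].
\end{equation}

We shall also use the following observation, for a vector $\xi\in\R^n$:
\begin{equation}\label{comm}
\begin{gathered}
\text{if }\textstyle\int\varphi\,\partial_\xi T\varphi=0\text{ for all admissible }\varphi,\\
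\text{then }S\text{ commutes with translations in the direction }\xi.
\end{gathered}
\end{equation}
Indeed, by polarization and density the identity extends to $L^2(P)$. Since $\nabla S\varphi=0$ a.e.\ outside $P$, we get $\int\varphi\,\partial_\xi S\varphi=0$ for all $\varphi\in L^2(\R^n)$. Polarizing again and using the symmetry of $S$ gives $\partial_\xi S=S\partial_\xi$ on $H^1(\R^n)$, which proves \eqref{comm}.

We now treat the two assumptions separately.
\medskip

\emph{Case i)} $\Omega$ is of class $c^{0,1/2}$.

Let $\varphi$ be admissible and $w_k=T_k\varphi$. Take $Y\in C_c^\infty(\R^n;\R^n)$ with $|Y|\leq1$, and put $\Psi_k=\mathrm{id}+\tau_kY$. By \eqref{geo} and \eqref{choice}, for large $k$ the map $y\mapsto\Psi_k(y)+s_0e$ sends $D_k\cap B_{\delta/\ell_k}$ into $D_k$. Take $\chi_k\in C_c^\infty(B_{\delta/\ell_k})$ with $0\leq\chi_k\leq1$, $\chi_k=1$ on $B_{\delta/(2\ell_k)}$ and $|\nabla\chi_k|\leq C\ell_k$. Then
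\[
\omega_k(y):=(\chi_kw_k)\big(\Psi_k^{-1}(y-s_0e)\big)\in H^1_0(D_k).
\]
We have $\|w_k\|_{H^1}^2=Q_k(\varphi)$, and a change of variables gives
\begin{align*}
\|\omega_k\|_{H^1}^2&\leq Q_k(\varphi)+\tau_k\int\big[\mathsf E_Y\nabla w_k\cdot\nabla w_k+w_k^2\dv Y\big]+O(\tau_k^2+\ell_k),\\
\int\varphi_{s_0}\omega_k&=\int\varphi\,(w_k\circ\Psi_k^{-1})=Q_k(\varphi)-\tau_k\int\varphi\,Y\cdot\nabla w_k+o(\tau_k).
\end{align*}
The last expansion is clear when the factor $\varphi$ is replaced by a smooth function. It follows for $\varphi\in L^2$ by density, since $\|w_k\circ\Psi_k^{-1}-w_k\|_{L^2}\leq C\tau_k$.

By the Dirichlet principle, $Q_k(\varphi_{s_0})\geq2\int\varphi_{s_0}\omega_k-\|\omega_k\|_{H^1}^2$. By \eqref{force}, $Q_k(\varphi_{s_0})=Q_k(\varphi)+o(\tau_k)$. Divide by $\tau_k$ and apply the result to both $Y$ and $-Y$. We obtain
\begin{equation}\label{stat}
\int\big[2\varphi\,Y\cdot\nabla w_k+\mathsf E_Y\nabla w_k\cdot\nabla w_k+w_k^2\dv Y\big]\to0,
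\end{equation}
and by linearity this holds for every $Y\in C_c^\infty(\R^n;\R^n)$.

The bound $w_k\leq\Gamma*\varphi$ and the Caccioppoli inequality show that $\|w_k\|_{H^1(\{|y|>\rho\})}\to0$ as $\rho\to\infty$, uniformly in $k$. Cutting off, we see that \eqref{stat} also holds for constant $Y$ and for $Y(y)=y$.

Constant fields give $\int\varphi\nabla T\varphi=0$. By \eqref{comm}, $S$ commutes with all translations. So $S$ is the convolution with a kernel $\Gamma_0$, where $0\leq\Gamma_0\leq\Gamma$ and $\theta_0:=\int\Gamma_0>0$. For a bounded measurable set $E$ disjoint from $P$ we have $0=\int S\one_E=\theta_0|E|$. Hence $P=\R^n$ up to a null set, and $T=S$.

For $Y(y)=y$ we use $\int|\nabla w_k|^2=\int\varphi w_k-\int w_k^2$, and \eqref{stat} becomes
\[
2\int\varphi\,y\cdot\nabla T\varphi+(n-2)\int\varphi T\varphi+2\int(T\varphi)^2=0.
\]
By polarization and density this holds for all compactly supported $\varphi\in L^2$. Take $\varphi(y)=\psi(y/\rho)$ with $0\neq\psi\in C_c^\infty$, divide by $\rho^n$ and let $\rho\to\infty$. Since $(T\varphi)(\rho\,\cdot)\to\theta_0\psi$ in $H^1$, we find
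\[
\big(-n\theta_0+(n-2)\theta_0+2\theta_0^2\big)\int\psi^2=0.
\]
Thus $\theta_0=1$ and $\Gamma_0=\Gamma$. Now \eqref{lim} says that $-\Delta u_i=F_i$ in $\R^n$ for all $i$, which contradicts Step 1.
\medskip

\emph{Case ii)} $n=2$ and $\Omega$ is of class $C^0$.

Here $c_i=1$. For large $k$, each point of $B_{\delta/\ell_k}\setminus D_k$ is the top of a vertical unit segment in the complement of $D_k$. In the plane, segments have positive capacity. So the Wiener estimate at the boundary (see \cite[Chapter 6]{HKM}) gives uniform local H\"older bounds for functions in $H^1_0(D_k)$ which are locally uniformly bounded together with their Laplacians in $D_k$. Therefore $u_i^k\to u_i$ locally uniformly, and $T_k\varphi\to T\varphi$ locally uniformly for bounded $\varphi\in L^2$. For the same reason, solutions in $\Omega$ are continuous on $\overline\Omega$ and vanish on $\partial\Omega$.

We take for $P$ the open set $\bigcup_i\{u_i>0\}$. Its compact subsets lie in $D_k$ for large $k$. So $-\Delta u_i=u_{i+1}^{p_i}$ in $P$, and all $u_i$ are positive there by the strong maximum principle. Testing the equations in $D_k$ with $\zeta u_i^k$, and those in $P$ with $\zeta(u_i-\epsilon)_+$, shows that $\int\zeta|\nabla u_i^k|^2\to\int\zeta|\nabla u_i|^2$ for $\zeta\in C_c^\infty(\R^2)$. So the convergence is strong in $H^1_{loc}$.

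By \eqref{force} and \eqref{comm}, $S$ commutes with vertical translations. Let $\psi\geq0$ be bounded with compact support. The functions $T\min\{\psi,Nu_0\}\leq Nu_0$ converge uniformly to $S\psi$ as $N\to\infty$, because $\Gamma\in L^2(\R^2)$. Hence $S\psi$ vanishes at every point outside $P$. Applying this to the vertical translates of $\psi$, we see that $S\psi$ vanishes on every vertical line which meets the complement of $P$. By \eqref{lim}, so does $u_0$. Thus a component of $P$ is the plane, a vertical half plane or a vertical strip.

The plane is excluded by (L). Consider a half plane. If $m=1$, we use the theorem of Chen, Lin and Zou \cite{CLZ}: for $p,q>1$, the system $-\Delta u=v^p$, $-\Delta v=u^q$ has no bounded positive solution in a half space with zero boundary values. If $m\geq2$, compare the positive superharmonic function $u_1$ with the Green function. For large $\rho$ this gives $u_1\geq c/\rho$ on the disc of radius $\rho/2$ centered at distance $\rho$ along a fixed normal line. Then $u_0\geq c\rho$ at the center, contrary to boundedness.

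It remains to exclude a strip $(c^-,c^+)\times\R$. Fix $L\in\R$. Each of the points $(c^\pm,L+1)$ is a limit of points outside $D_k$. Otherwise $u_0$ would be superharmonic near that point, against the strong maximum principle. So the chart is a boundary chart. If $\phi_k$ is the rescaled graph function, there are $c_k^\pm\to c^\pm$ with $\phi_k(c_k^\pm)\geq L$. Consider the bounded open set
\[
V_k=\{c_k^-<y_1<c_k^+,\ \phi_k(y_1)<y_2<L\}.
\]

We show that $u_i^k$ is nondecreasing in $y_2$ on $V_k$, by moving planes in the form of \cite{BN}. For $\lambda<L$ let $\Sigma_\lambda=V_k\cap\{y_2<\lambda\}$. By \eqref{chart}, its reflection in $\{y_2=\lambda\}$ lies in $D_k$. The functions $w_i(y)=u_i^k(y_1,2\lambda-y_2)-u_i^k(y)$ are nonnegative on $\partial\Sigma_\lambda$. They satisfy $-\Delta w_i=d_iw_{i+1}$ with $0\leq d_i\leq C(k)$. Testing with the negative parts of the $w_i$ shows that this system obeys the maximum principle on open sets of small measure. This starts the procedure.

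If all $w_i\geq0$ in $\Sigma_\lambda$, then they are positive. Indeed, they are superharmonic, and they are positive on the bottom of each component of $\Sigma_\lambda$. Removing a large compact subset of $\Sigma_\lambda$ and using the same maximum principle, we can increase $\lambda$. So the procedure continues up to $\lambda=L$, and monotonicity follows.

Since $L$ is arbitrary, the $u_i$ are nondecreasing in $y_2$ on the strip. As $y_2\to+\infty$ they converge in $C^1$, up to the boundary, to positive solutions $U_i(y_1)$ of $-U_i''=U_{i+1}^{p_i}$ with $U_i(c^\pm)=0$.

Finally, let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $(-\infty,L-3]$ and $\chi=0$ on $[L-2,\infty)$. The field $\chi(y_2)e$ is inward for $V_k$. Multiply the functions $u_i^k|_{V_k}$ by a cutoff in $y_2$ which equals $1$ for $y_2\leq L-1$ and vanishes near $y_2=L$. The products lie in $\mathcal D(V_k)$. Lemma \ref{L1} and the computation \eqref{rel} give, as $k\to\infty$,
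\[
0\leq\int_{(c^-,c^+)\times\R}\chi'(y_2)\Big[\sum_{i=0}^{m-1}\big(\partial_1u_i\,\partial_1u_{i^*}-\partial_2u_i\,\partial_2u_{i^*}\big)-\sum_{j=1}^{m-1}u_ju_{2m-j}-\frac{u_m^{p+1}}{p+1}-\frac{u_0^{q+1}}{q+1}\Big].
\]
Let $L\to+\infty$, translating $\chi$. By integration by parts, the integrals over $(c^-,c^+)$ of $U_i'U_{i^*}'$, $U_jU_{2m-j}$, $U_m^{p+1}$ and $U_0^{q+1}$ all have the same value $J>0$. Hence
\[
0\leq-\Big(1-\frac1{p+1}-\frac1{q+1}\Big)J,
\]
which is false since $pq>1$. This proves Proposition \ref{key}, and with it Theorems \ref{T3} and \ref{T1}. \qed

\section{Proof of Theorem \ref{T2}}

The notation of this section is independent of Section 2. We fix a small $\eps>0$, depending only on $n,m,p,\gamma$. Constants $C,c$ and terms $O(1)$ are independent of $\eps$, while $C_\eps$ may depend on $\eps$. None of them depends on the index $j$ below.

\subsection{The domain}

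Let $s_j=2^{-j}$ and $\mathcal Z=\{0\}\cup\{s_j:j\geq0\}$. Define
\[
H(s)=2\eps\int_0^s\operatorname{dist}(\sigma,\mathcal Z)\,d\sigma\quad(0\leq s\leq1),\qquad H(s)=H(2-s)\quad(1\leq s\leq2),
\]
and
\[
\Omega=\{(y,z):\ 1<|y|<3,\ |z|<H(|y|-1)\}.
\]
If $n=2$, we keep only the part $y>0$. We have $H\in C^{1,1}$, $|H'|\leq\eps$, $|H''|\leq2\eps$, and $0<H(s)\leq\eps s^2$ on $(0,1]$.

For $0\leq s'<s\leq1$, the upper half of $[s',s]$ contains at most two points of $\mathcal Z$. Hence $H(s)-H(s')\geq c\eps(s-s')^2$, and the inverse of $H|_{[0,1]}$ is of class $C^{0,1/2}$. Near the two edges, $\Omega$ is given by $|y|>1+H^{-1}(|z|)$ and by $|y|<3-H^{-1}(|z|)$. So $\Omega$ is of class $C^{0,1/2}$, and its boundary is $C^{1,1}$ away from the edges.

We work with functions of $s=|y|-1$ and $z$. For $j\geq1$ put $w=w_j=H(s_j)$, and introduce the coordinates
\[
t=\int_{s_j}^s\frac{d\sigma}{H(\sigma)},\qquad\eta=\frac z{H(s)}.
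\]
They range over the strip $\Pi=\R\times(-1,1)$. Set
\[
h=\frac{H(s)}{w},\qquad\rho=\Big(\frac{1+s}{1+s_j}\Big)^{n-2},\qquad\mu=\rho h^2,\qquad\nu=\Big(\frac{1+s}{1+s_j}\Big)^{\gamma/p},
\]
\[
\mathsf a=\rho\begin{pmatrix}1&-\eta H'\\-\eta H'&1+\eta^2H'^2\end{pmatrix}.
\]
Up to a common constant factor, $\int_\Omega\nabla u\cdot\nabla v=\int_\Pi\mathsf a\nabla u\cdot\nabla v$ and $\int_\Omega uv=w^2\int_\Pi\mu uv$. So $G_j:=w^{-2}(-\Delta)_\Omega^{-1}$ is the solution operator of
\[
-\dv(\mathsf a\nabla u)=\mu f,\qquad u\in H^1_0(\Pi).
\]
Let $G_\infty$ be the inverse of the Dirichlet Laplacian on $\Pi$.

Since $\frac{d}{dt}\log h=H'$, we have $h\leq e^{\eps|t|}$ and $|s-s_j|\leq w|t|e^{\eps|t|}$. Also $|H'(s)|\leq2\eps|s-s_j|$. For $|s-s_j|\leq s_j/4$ we have $H(s)=w+\eps(s-s_j)|s-s_j|$, and $w=o(s_j)$. It follows that, locally uniformly as $j\to\infty$,
\begin{equation}\label{coef}
\begin{gathered}
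\frac{\mu-1}{w}\to\mu_1:=(n-2)t+2\eps t|t|,\qquad\frac{\nu-1}{w}\to\frac{\gamma t}{p},\\
\frac{\mathsf a-I}{w}\to\mathsf a_1:=(n-2)tI-2\eps|t|\eta\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{gathered}
\end{equation}
All three quotients are bounded by $C_\eps e^{4\eps|t|}$.

For $0\leq\sigma\leq\frac12$ and $\psi=e^{\pm\sigma t}\cos\eta$,
\[
-\rho^{-1}\dv(\mathsf a\nabla\psi)=(1-\sigma^2+O(\eps))\psi\geq\tfrac12\psi.
\]
Comparison on an exhaustion of $\Pi$ gives
\begin{equation}\label{decay}
|f|\leq e^{-(\sigma+2\eps)|t|}\quad\Longrightarrow\quad|G_jf|\leq Ce^{-\sigma|t|}.
\end{equation}
The same holds for $G_\infty$ without the loss $2\eps$. The local $H^1$ and H\"older norms, up to $\partial\Pi$, obey the same bounds.

Consequently, suppose that $|f_j|\leq C_\eps e^{-|t|/2}$ and $f_j\to f$ weakly in $L^2(\Pi)$. Then for $1\leq i\leq m$ we have $G_j^if_j\to G_\infty^if$ locally uniformly on $\overline\Pi$ and weakly in $H^1_{loc}(\overline\Pi)$. These functions and their local $H^1$ norms are bounded by $C_\eps e^{-(\frac12-2m\eps)|t|}$.

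\subsection{Ground states on the strip}

Let $\theta=\frac{p+1}{p}$ and
\[
\Lambda=\sup\Big\{\int_\Pi fG_\infty^mf:\ f\geq0,\ \|f\|_{L^\theta}=1\Big\}.
\]
We call the maximizers \emph{ground states}. We do not need their uniqueness or nondegeneracy.

\begin{lem}\label{ground}
Ground states exist. Each ground state $f$ satisfies $G_\infty^mf=\Lambda f^{1/p}$ and is symmetric decreasing in $t$ about a center $t_0$. Moreover $f\leq Ce^{-|t-t_0|/2}$ and $\max_\eta f(t_0,\eta)\geq c$, where $C,c$ depend only on $m,p$.
\end{lem}

\begin{proof}
The kernel of $G_\infty^m$ is dominated by a convolution kernel in $L^1(\R^2)\cap L^{p+1}(\R^2)$. Hence $\Lambda<\infty$, and $G_\infty^m$ maps $L^\theta$ boundedly into $L^\theta\cap L^\infty$. Writing $G_\infty^m$ in terms of the heat kernel of $\Pi$, which is a product, shows that its kernel is positive and strictly decreasing in $|t-t'|$. So by the Riesz rearrangement inequality we may take a maximizing sequence which is symmetric decreasing in $t$.

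Every normalized symmetric decreasing $f$ satisfies $\int f^\theta(t,\eta)\,d\eta\leq\frac1{2|t|}$. Therefore $G_\infty^mf\to0$ as $|t|\to\infty$, uniformly over such $f$. Along a subsequence of the maximizing sequence, $G_\infty^mf$ converges uniformly by elliptic estimates, and hence in $L^{p+1}$. The weak limit of this subsequence is a ground state.

For any ground state, the Euler-Lagrange equation is $U:=G_\infty^mf=\Lambda f^{1/p}$, so $f$ is positive and continuous. By the strict rearrangement inequality \cite[Theorem 3.9]{LL}, all $f(\cdot,\eta)$ are symmetric decreasing about a common point, say $t_0=0$.

The uniform decay above shows that for each $\epsilon'>0$ there is $t_1$, independent of $f$, with $f\leq\epsilon'U+C\one_{\{|t|\leq t_1\}}$. Thus $U\leq\epsilon'G_\infty^mU+C'e^{-|t|/2}$. The operator $G_\infty^m$ is bounded on $L^\infty$ and on $e^{-|t|/2}L^\infty$. Taking $\epsilon'$ small and iterating gives $U\leq Ce^{-|t|/2}$, and so $f\leq Ce^{-|t|/2}$. The lower bound follows from this and $\|f\|_{L^\theta}=1$.
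\end{proof}

Define
\[
Q_j(f)=\int_\Pi\mu fG_j^mf,\qquad N_j(f)=\int_\Pi\mu\nu f^\theta,\qquad J_j=Q_j/N_j^{2/\theta}.
\]
Define $Q_\infty,N_\infty,J_\infty$ in the same way, with $G_\infty$ and $\mu=\nu=1$. Put
\[
A=\frac{(n-2)(p-1)+2\gamma}{p+1}>0,\qquad B=2\Big(m-\frac{p-1}{p+1}\Big)>0,\qquad T=\frac{A}{2B\eps}.
\]

\begin{lem}\label{expand}
For each ground state $f$ there is a number $I(f)$ with the following property. If $0\leq f_j\leq C_\eps e^{-|t|/2}$ and $f_j\to f$ a.e., then
\[
J_j(f_j)=J_\infty(f_j)+w_jI(f)+o(w_j).
\]
If the center $t_0$ of $f$ lies in $[-2T,0]$, then
\begin{equation}\label{I}
I(f)=\Lambda B\eps\big(T^2-(t_0+T)^2\big)+O(1).
\end{equation}
\end{lem}

\begin{proof}
Let $\alpha_i=G_j^if_j$ and $\bar\alpha_i=G_\infty^if_j$. Test the equation of $\alpha_i$ with $\bar\alpha_{m+1-i}$, and that of $\bar\alpha_{m+1-i}$ with $\alpha_i$. Subtracting and summing over $1\leq i\leq m$ gives
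\[
Q_j(f_j)-Q_\infty(f_j)=\sum_{i=0}^m\int(\mu-1)\alpha_i\bar\alpha_{m-i}-\sum_{i=1}^m\int(\mathsf a-I)\nabla\alpha_i\cdot\nabla\bar\alpha_{m+1-i}.
\]
Let $g_i=G_\infty^if$. For $i\geq1$, $\bar\alpha_i\to g_i$ strongly in $H^1$. By \eqref{coef} and the exponential bounds after \eqref{decay}, we may divide by $w_j$ and pass to the limit. Expanding $N_j$ as well, we obtain the first assertion with
\[
I(f)=\sum_{i=0}^m\int\mu_1g_ig_{m-i}-\sum_{i=1}^m\int\mathsf a_1\nabla g_i\cdot\nabla g_{m+1-i}-\frac{2\Lambda}{\theta}\int\Big(\mu_1+\frac{\gamma t}{p}\Big)f^\theta.
\]

If $|t_0|\leq2T$, then $\eps|t_0|\leq C$, and hence
\[
|\mu_1(t)-\mu_1(t_0)|+|\mathsf a_1(t,\eta)-(n-2)t_0I|\leq C(1+|t-t_0|^2).
\]
By Lemma \ref{ground}, replacing $\mu_1$, $\mathsf a_1$ and $t$ by $\mu_1(t_0)$, $(n-2)t_0I$ and $t_0$ changes $I(f)$ by $O(1)$. Since $\int g_ig_{m-i}=\int\nabla g_i\cdot\nabla g_{m+1-i}=\Lambda$, we get
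\begin{align*}
I(f)/\Lambda&=\Big(m+1-\frac2\theta\Big)\mu_1(t_0)-m(n-2)t_0-\frac{2\gamma t_0}{p+1}+O(1)\\
&=-At_0+B\eps t_0|t_0|+O(1).
\end{align*}
For $t_0\leq0$ this is \eqref{I}.
\end{proof}

\subsection{Construction of the solutions}

Let $b(t)=\exp\big(\frac T4-\frac{|t+T|}{2}\big)$, and fix a ground state $g$ with center $-T$. By Lemma \ref{ground}, $g\leq b/2$ if $\eps$ is small. In particular $N_\infty(b)>1$, and $N_j(b)>1$ for large $j$.

\textbf{\emph{Step 1.}} We maximize $Q_j$ on the convex set $\{0\leq f\leq b,\ N_j(f)\leq1\}$. A maximizer $f_j\neq0$ exists, because $(-\Delta)_\Omega^{-m}$ is compact on $L^2(\Omega)$. Let $U_j=G_j^mf_j>0$. As $Q_j$ is convex, $f_j$ also maximizes $\int\mu fU_j$ on this set. We claim that
\begin{equation}\label{EL}
f_j=\min\Big\{b,\Big(\frac{U_j}{\lambda_j\nu}\Big)^p\Big\},\qquad N_j(f_j)=1,
\end{equation}
for some $\lambda_j>0$. Indeed, choose $\lambda_j$ so that this minimum has $N_j=1$. At each point, the minimum is the unique maximizer of $f\mapsto fU_j-\lambda_j\nu f^\theta/\theta$ on $[0,b]$. Integrating against $\mu$ proves the claim.

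\textbf{\emph{Step 2.}} Along a subsequence, $f_j\rightharpoonup f$ in $L^2(\Pi)$, and $U_j\to U=G_\infty^mf$ locally uniformly. From $f_j\leq b$ and $N_j(f_j)=1$ we get $\int\mu\nu f_j\geq1/C_\eps$. So $f\neq0$ and $U>0$. By \eqref{EL} and dominated convergence, $\lambda_j$ can tend neither to $0$ nor to $\infty$ along any subsequence. Thus we may assume that $\lambda_j\to\lambda\in(0,\infty)$. Then
\[
f_j\to f=\min\{b,(U/\lambda)^p\}\ \text{ pointwise},\qquad N_\infty(f)=1.
\]

For large $j$ the function $g/N_j(g)^{1/\theta}$ is a competitor, so $J_j(f_j)\geq J_j(g)$. Letting $j\to\infty$ shows that $f$ is a ground state. By Lemma \ref{expand} and $J_\infty(f_j)\leq\Lambda$,
\[
\Lambda+w_jI(g)+o(w_j)=J_j(g)\leq J_j(f_j)\leq\Lambda+w_jI(f)+o(w_j).
\]
Hence $I(f)\geq I(g)$.

\textbf{\emph{Step 3.}} Let $t_0$ be the center of $f$. Since $f\leq b$, Lemma \ref{ground} gives $b(t_0)\geq c$. So $|t_0+T|\leq\frac T2+C\leq T$. Now \eqref{I} and $I(f)\geq I(g)$ yield $|t_0+T|\leq C\eps^{-1/2}$. As $T=\frac{A}{2B}\eps^{-1}$, for small $\eps$ we obtain
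\[
f\leq Ce^{C\eps^{-1/2}}e^{-|t+T|/2}\leq b/2.
\]
In particular $(U/\lambda)^p=f\leq b/2$. Therefore $(U_j/(\lambda_j\nu))^p<b$ on any given bounded part of $\Pi$, for large $j$.

We may also assume that $p(\frac12-2m\eps)>\frac12$. Then \eqref{decay} gives
\[
\Big(\frac{U_j}{\lambda_j\nu}\Big)^p\leq C_\eps e^{-p(\frac12-2m\eps)|t|}<b
\]
outside a bounded set independent of $j$. So for large $j$ the constraint in \eqref{EL} is nowhere active, and in $\Omega$
\[
(-\Delta)^mU_j=w_j^{-2m}\lambda_j^{-p}(1+s_j)^\gamma\,|y|^{-\gamma}U_j^p.
\]
The function
\[
u_j=\big(w_j^{-2m}\lambda_j^{-p}(1+s_j)^\gamma\big)^{\frac1{p-1}}U_j
\]
is a positive solution of \eqref{Pg}, smooth in $\Omega$. By \eqref{decay} and the H\"older estimates, $(-\Delta)^iu_j$ belongs to $H^1_0(\Omega)\cap C(\overline\Omega)$ and vanishes on $\partial\Omega$ for $0\leq i\leq m-1$. Since $U_j\to U>0$,
\[
\|u_j\|_{L^\infty(\Omega)}\geq C_\eps^{-1}w_j^{-\frac{2m}{p-1}}\to+\infty.
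\]
This proves Theorem \ref{T2}. \qed

\section{Proof of Theorem \ref{T4}}

Let $G=(-\Delta)^{-1}_\Omega$. Applying \eqref{kato} to $Gf_+$ and $Gf_-$ shows that $G$ is bounded on $L^\infty(\Omega)$. Since $|Gf|$, extended by zero, satisfies $-\Delta|Gf|\leq|f|$ in $\R^n$, we also have
\[
\|Gf\|_{L^\infty}\leq C\rho^{-n/2}\|Gf\|_{L^2}+C\rho^2\|f\|_{L^\infty}\qquad\text{for all }\rho>0.
\]
As $G$ is compact on $L^2(\Omega)$, it is compact on $L^\infty(\Omega)$.

On the cone of nonnegative $U=(u_0,\dots,u_{m-1})\in L^\infty(\Omega)^m$, define the compact maps
\[
\mathcal K_t(U)=(G^mF,G^{m-1}F,\dots,GF),\qquad F=au_0^p+h(\cdot,U)+t,\qquad t\geq0.
\]
Their fixed points are the solutions of the problem with $t$ added to the right hand side. We use the fixed point index in cones \cite{Am}.

Since $\|\mathcal K_0(U)\|=o(\|U\|)$ as $U\to0$, the index of $\mathcal K_0$ on small balls about $0$ is $1$. Let $(\lambda_1,\varphi_1)$ be the first Dirichlet eigenpair of $-\Delta$, with $\varphi_1>0$. A fixed point of $\mathcal K_t$ satisfies
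\[
t\int_\Omega\varphi_1\leq\int_\Omega(\lambda_1^mu_0-au_0^p)\varphi_1\leq C\int_\Omega\varphi_1.
\]
So $\mathcal K_{t_0}$ has no fixed point for some $t_0>0$. By the scalar case of Theorem \ref{T3} and Remark \ref{RL}, the fixed points with $0\leq t\leq t_0$ are uniformly bounded. Hence the index of $\mathcal K_0$ on large balls is $0$. Therefore $\mathcal K_0$ has a nonzero fixed point, and it is positive by the strong maximum principle. \qed

\end{document}
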